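\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\HH}{\mathfrak H}
\newcommand{\BB}{\mathfrak B}
\newcommand{\M}{\mathcal M}
\newcommand{\MI}{\mathcal{MI}}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\FF}{\mathcal F}
\newcommand{\EE}{\mathcal E}
\newcommand{\II}{\mathcal I}
\newcommand{\JJ}{\mathcal J}
\newcommand{\CC}{\mathcal C}
\newcommand{\NN}{\mathcal N}
\newcommand{\eb}{\overline{\epsilon^*}}

\begin{document}

\title{Modular iterated integrals of cusp forms\\ in all lengths and weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
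\maketitle

\begin{abstract}
We show that an iterated Eichler integral of non-zero modular forms for $\mathrm{SL}_2(\ZZ)$ has an invariant version without poles at the cusp if and only if its innermost integrand is an Eisenstein series. There is no condition on the other integrands, the weights or the length. These invariant versions come from explicit differential equations and give a basis, modulo lower length, of a space of extended modular iterated integrals. Diamantis had constructed such functions in length $2$, from a cusp form of weight $k$ and an Eisenstein series of weight $w>k$. We also determine when his original equations are solvable. For a Hecke eigenform this happens exactly when $w>k-12$.
\end{abstract}

\section{Introduction}

Let $f_1,\dots,f_\ell$ be modular forms for $\G=\mathrm{SL}_2(\ZZ)$ of weights $k_1,\dots,k_\ell\ge4$. Their \emph{iterated Eichler integral} is defined by $I(\emptyset)=1$ and
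\begin{equation}\label{itint}
I(f_\ell,\dots,f_1)(z)=\int_i^z f_\ell(\tau)(X_\ell-\tau)^{k_\ell-2}\,I(f_{\ell-1},\dots,f_1)(\tau)\,d\tau .
\end{equation}
It is $\G$-invariant only up to shorter integrals. An \emph{invariant version} of it is an invariant function obtained by adding shorter integrals with non-holomorphic coefficients of polynomial growth (Sect.~\ref{IEI}). Its components are \emph{real-analytic modular forms} in the sense of Brown \cite{BrI}, whose space we denote by $\M$.

Brown \cite{BrI,BrII} constructed invariant versions for a large class of iterated integrals of Eisenstein series. The other Eisenstein integrals need cusp forms in their correction terms, and such corrections are worked out up to length $3$ in \cite{DKS,DDD}. Cusp forms can appear in the leading term if poles at the cusp are allowed \cite{BrM,BrIII}.

Diamantis \cite{D} found that in length $2$ the poles can be avoided. For a cusp form $f$ of weight $k$ and for $r+s=w>k$, he averaged the Eichler integral of $f$ in weights $(r,s)$. He showed that the resulting series $\phi^+_{r,s}$ has components in $\M$ and satisfies
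\begin{equation}\label{Dsys}
\partial\phi^+_{r,s}=r\phi^+_{r+1,s-1}+2iyf(z)(X-z)^{k-2}\EE_{r,s},
\qquad \bar\partial\phi^+_{r,s}=s\phi^+_{r-1,s+1}.
\end{equation}
Here $\partial,\bar\partial$ are the Maass operators and $\EE_{r,s}$ is the real-analytic Eisenstein series. His main theorem (Th.~2.6 of \cite{D}) deduces that these components and their conjugates span a space $\mathcal A$ of \emph{extended modular iterated integrals} of length $2$. Holomorphic series of this kind are studied further in \cite{AMR}, also in the range of convergence. We answer three questions that this leaves open.

{\it Question 1.} Is there such a family in every length and for all weights?

There is. Th.~\ref{family} attaches to an Eisenstein series $f_1$ and \emph{arbitrary} modular forms $f_2,\dots,f_\ell$ a family of elements $\phi^{(\ell)}_{r,s}$ of $\M$, which satisfy a scalar analogue of \eqref{Dsys}. They assemble into an invariant version of \eqref{itint}.

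{\it Question 2.} Does this family account for everything?

It does, in two senses (Th.~\ref{main}). First, if the $f_n$ are non-zero and $f_1$ is not an Eisenstein series, then \eqref{itint} has no invariant version. Secondly, the inclusion of \cite{D} becomes an equality in every length: the $\phi^{(\ell)}_{r,s}$ with $r,s\ge1$ form a basis of the extended modular iterated integrals of length $\ell$, modulo lower length. For this the definition of \cite{D} has to be modified to include a finiteness condition (Sect.~\ref{motdef}).

{\it Question 3.} How far can the condition $w>k$ be relaxed for the system \eqref{Dsys} itself?

By Th.~\ref{range}, the system is solvable exactly when certain Rankin--Selberg values vanish. This always holds for $w>k-12$. For a Hecke eigenform it fails whenever $4\le w\le k-12$. So the change of equations in our answer to Question 1 is necessary.

In place of convergent series we use Knopp's Eichler cohomology theorem \cite{Kn,KM}. The classification also uses a linear independence theorem of Matthes \cite{Ma}. Two ideas come from Brown's treatment of double Eisenstein integrals in \cite{BrI}: Petersson products obstruct modular primitives, and a cocycle can be removed by adding Eichler integrals.

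\section{A family of real-analytic modular forms}

\subsection{Review of definitions and notation}

\subsubsection{Basic spaces and actions}
For $z=x+iy$ in the upper half-plane $\HH$ we write
$$q=e^{2\pi iz},\qquad \la=z-\bar z,\qquad D=\partial/\partial z,\qquad \bar D=\partial/\partial\bar z .$$
Let $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\G_\infty=\{\pm T^n\}$. The spaces of modular forms and cusp forms are $M=\bigoplus M_k$ and $S=\bigoplus S_k$, and $E_k$ is the Eisenstein series with constant term $1$. A product of two spaces of functions means the span of the products.

Let $P_m$ be the space of polynomials of degree $\le m$. Throughout, $U$ denotes a space $P_{m_1}\otimes\dots\otimes P_{m_n}$ with $n\ge0$ and all $m_t$ even, and $\deg U=\sum m_t$. For $F:\HH\to U$ and $\g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ put
$$F|_{r,s}\g=(cz+d)^{-r}(c\bar z+d)^{-s}\prod_t(cX_t+d)^{m_t}\,F(\g z;\g X_1,\dots,\g X_n).$$
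We say that $F$ \emph{has weights} $(r,s)$ if it is fixed by this action of $\G$. For example, $\la$, $X-z$ and $X-\bar z$ have weights $(-1,-1)$, $(-1,0)$ and $(0,-1)$. Complex conjugation fixes the polynomial variables.

The space $\M_{r,s}$ consists of the real-analytic scalar functions of weights $(r,s)$ with an absolutely convergent expansion
\begin{equation}\label{FE}
\sum_{|j|\le N}y^j\sum_{m,n\ge0}a^{(j)}_{m,n}q^m\bar q^n ,
\end{equation}
and $\M=\bigoplus\M_{r,s}$. The expansion is unique.

A function is \emph{moderate} if it is $O((|z|+1/y)^A)$ on $\HH$ for some $A$. Elements of $\M$ are moderate, by reduction to the fundamental domain. Let $\PP$ be the ring of moderate holomorphic functions, and let $\QQ$ be the subring of those killed by a power of $T-1$. The elements of $\QQ$ are polynomials in $z$ whose coefficients are power series in $q$. Both rings are closed under differentiation and integration. We set $\FF=\QQ\bar\QQ$.

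\begin{lem}\label{elem}
(i) An element of $\FF[y^{-1}]$ of weights $(r,s)$ belongs to $\M_{r,s}$.

(ii) Let $F:\HH\to U$ be smooth, moderate and of weights $(r,s)$. If $DF$ or $\bar DF$ lies in $\FF\otimes U$, then so does $F$.
\end{lem}
\begin{proof}
(i) The element is a polynomial in $x$ with coefficients of the form \eqref{FE}. By periodicity this polynomial has degree $0$.

(ii) $F$ differs from an element of $\FF\otimes U$ by a moderate function which is antiholomorphic or holomorphic. Since $T$ is unipotent on $U$, the coordinates of this difference are killed by a power of $T-1$.
\end{proof}

Let $M_\kappa(U)$ be the space of elements of $\QQ\otimes U$ of weights $(\kappa,0)$. Let $S_\kappa(U)$ consist of those which decay exponentially as $y\to\infty$ with $x$ bounded. We will use the following form of the Kuga--Shimura decomposition \cite{KS}. The function $\epsilon^*=\frac{\pi}{6i}E_2-\la^{-1}$ has weights $(2,0)$. Hence
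\begin{equation}\label{frame}
\alpha=X-z,\qquad \beta=1+\frac{\pi}{6i}E_2\,\alpha=\frac{X-\bar z}{\la}+\epsilon^*\alpha
\end{equation}
are holomorphic of weights $(-1,0)$ and $(1,0)$. The products $\alpha^t\beta^{m-t}$ are unitriangular with respect to the powers of $\alpha$, so they form a $\QQ$-basis of $\QQ\otimes P_m$. Taking tensor products gives a $\QQ$-basis $v_\nu\in M_{\mu_\nu}(U)$ of $\QQ\otimes U$. The values taken by $\mu_\nu$ are the even integers of $[-\deg U,\deg U]$.

\subsubsection{Lie structure}
On functions of weights $(r,s)$ the Maass operators are $\partial=\la D+r$ and $\bar\partial=-\la\bar D+s$. They are derivations of bidegrees $(1,-1)$ and $(-1,1)$. They preserve $\M$, commute with multiplication by $\la$, and satisfy $\partial\bar\partial-\bar\partial\partial=r-s$ (see \cite{BrI}). For integers $r,s$ with $r+s\ge4$ even, the series
$$\EE_{r,s}=\sum_{\g\in\G_\infty\backslash\G}(cz+d)^{-r}(c\bar z+d)^{-s}$$
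is moderate, and $\partial\EE_{r,s}=r\EE_{r+1,s-1}$, $\bar\partial\EE_{r,s}=s\EE_{r-1,s+1}$.

A function $F:\HH\to P_m$ can be written uniquely as $\sum_{a=0}^mF_ae_a$ with $e_a=(Y-z)^a(Y-\bar z)^{m-a}$. We call the $F_a$ its \emph{components}, and similarly for several variables. If $F$ has weights $(r,s)$, then $F_a$ has weights $(r+a,s+m-a)$. From $\la=(Y-\bar z)-(Y-z)$ we obtain, with $F_{-1}=F_{m+1}=0$,
\begin{equation}\label{comp}
\begin{aligned}
\partial F&=\sum_a\big(\partial F_a-(a+1)F_{a+1}\big)e_a,\\
\bar\partial F&=\sum_a\big(\bar\partial F_a-(m-a+1)F_{a-1}\big)e_a .
\end{aligned}
\end{equation}

\subsubsection{Eichler cohomology}
Let $\kappa$ be even and let $\G$ act on $\bar\PP$ by $|_{0,\kappa}$. For $g\in S_{2-\kappa}$ set
$$g^\sharp(z)=\int_{i\infty}^zg(\tau)(\tau-\bar z)^{-\kappa}d\tau .$$
Knopp's theorem (\cite{Kn}, and \cite{KM} for all real weights) states, after conjugation, that
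\begin{equation}\label{Knopp}
S_{2-\kappa}\longrightarrow H^1(\G,\bar\PP),\qquad g\longmapsto\big[\g\mapsto g^\sharp|_{0,\kappa}(\g-1)\big]
\end{equation}
is an isomorphism.

\begin{lem}\label{dbar}
Let $A=\sum A_\nu\bar v_\nu\in\FF\otimes U$ have weights $(2,\kappa)$. The equation $DG=A$ has a moderate solution of weights $(0,\kappa)$ if and only if
$$\int_{\G\backslash\HH}A_\nu\bar h\,dx\,dy=0\qquad\text{for all $\nu$ and all $h\in S_{2-\kappa+\mu_\nu}$.}$$
In particular, it has one if $\kappa>\deg U-10$.
\end{lem}
\begin{proof}
Since $D\bar v_\nu=0$, it suffices to prove the criterion for $U=\C$. If $G$ exists, then $A\bar h\,dz\wedge d\bar z$ is the differential of the invariant, rapidly decreasing form $G\bar h\,d\bar z$. So its integral vanishes.

Conversely, take $G_0\in\FF$ with $DG_0=A$. Then $\g\mapsto G_0|_{0,\kappa}(\g-1)$ is a cocycle in $\bar\PP$. By \eqref{Knopp} there are $g\in S_{2-\kappa}$ and $b\in\bar\PP$ such that $G=G_0-g^\sharp-b$ is invariant. We have $DG=A-\la^{-\kappa}g$. The first part with $h=g$, together with the hypothesis, gives $\int\la^{-\kappa}|g|^2dx\,dy=0$. Hence $g=0$.

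The last assertion holds because $S_l=0$ for $l<12$.
\end{proof}

A closed invariant $U$-valued $1$-form with primitive $\Phi$ has a class $[\g\mapsto\Phi|_{0,0}(\g-1)]$ in $H^1(\G,U)$. This class vanishes exactly when the form has an invariant primitive. By the Eichler--Shimura theorem, each class in $H^1(\G,P_m)$ is that of $fe_m\,dz+\bar ge_0\,d\bar z$ for a unique pair $f\in M_{m+2}$, $g\in S_{m+2}$.

\begin{lem}\label{ES}
Let $m\ge0$ be even.

(i) Every $A\in M_2(U\otimes P_m)$ equals $he_m+DC$ for some $h\in M_{m+2}(U)$ and $C\in M_0(U\otimes P_m)$. If $A$ is cuspidal, $h$ can be taken cuspidal.

(ii) Every class in $H^1(\G,U\otimes P_m)$ is that of $h_1e_m\,dz+\bar h_2e_0\,d\bar z$ for some $h_1\in M_{m+2}(U)$ and $h_2\in S_{m+2}(U)$.
\end{lem}
\begin{proof}
(i) We use \eqref{frame} in the variable $Y$. Suppose that $A$ is divisible by $\alpha^t$ with $t<m$, and let $c\in M_{2-m+2t}(U)$ be its coefficient of $\alpha^t\beta^{m-t}$. Then $C=c\,\alpha^{t+1}\beta^{m-t-1}/(t+1)$ has weights $(0,0)$, and $A+DC$ is divisible by $\alpha^{t+1}$. Repeat until $t=m$. Each step preserves cuspidality.

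(ii) The representation $U\otimes P_m$ is a direct sum, over $\mathbb Q$, of spaces $P_n$. So each class is that of $A_1dz+\overline{A_2dz}$ with $A_1\in M_2(U\otimes P_m)$ and $A_2\in S_2(U\otimes P_m)$. Now apply (i) to $A_1$ and $A_2$.
\end{proof}

\subsection{A system of differential equations}
Let $w\ge2$ be even. For all integers $r,s$ with $r+s=w$, let $g_{r,s}\in\FF[y^{-1}]\otimes U$ have weights $(r+1,s-1)$, and assume that
\begin{equation}\label{hyp}
\bar\partial g_{r,s}=sg_{r-1,s+1},\qquad g_{0,w}\in\la\FF\otimes U .
\end{equation}
We consider the system
\begin{equation}\label{sys}
(\mathrm a_r)\quad\partial\phi_{r,s}=r\phi_{r+1,s-1}+g_{r,s},\qquad\quad
(\mathrm b_r)\quad\bar\partial\phi_{r,s}=s\phi_{r-1,s+1}.
\end{equation}
A \emph{solution} will always mean a family of smooth moderate functions $\phi_{r,s}:\HH\to U$ of weights $(r,s)$, satisfying these equations for all $r\in\ZZ$.

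\begin{prop}\label{solve}
(i) The system \eqref{sys} has a solution if and only if $DG=g_{0,w}/\la$ has a moderate solution $G$ of weights $(0,w)$. Given $G$, one can arrange that $\phi_{0,w}\in G+\overline{S_w(U)}$.

(ii) For every solution, the components of all $\phi_{r,s}$ lie in $\M$. Moreover $\phi_{w,0}\in M_w(U)$, and $\phi_{r,s}\in\FF\otimes U$ for $r\le0$.
\end{prop}
\begin{proof}
Put $m=w-2$ and
\begin{equation}\label{Phi}
\Phi=\la\sum_{a=0}^m\phi_{a+1,m-a+1}\,e_a,\qquad \Omega=\sum_{a=0}^mg_{a+1,m-a+1}\,e_a .
\end{equation}
These have weights $(0,0)$ and $(2,0)$. By \eqref{comp}, the equations $(\mathrm a_r)$, $(\mathrm b_r)$ with $0<r<w$ are together equivalent to
\begin{equation}\label{dPhi}
d\Phi=\Omega\,dz+(w-1)\big(\phi_{w,0}\,e_m\,dz-\phi_{0,w}\,e_0\,d\bar z\big).
\end{equation}
Further, $(\mathrm a_0)$ says that $D\phi_{0,w}=g_{0,w}/\la$, and $(\mathrm b_w)$ says that $\phi_{w,0}$ is holomorphic.

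(i) The condition is necessary by $(\mathrm a_0)$. Suppose that $G$ is given. By \eqref{comp} and \eqref{hyp} we have $\bar\partial\Omega=(w-1)g_{0,w}e_0$. This says that the invariant form $\Omega\,dz-(w-1)Ge_0\,d\bar z$ is closed. By Lemma~\ref{ES}(ii) we can choose $\phi_{w,0}\in M_w(U)$ and $\phi_{0,w}\in G+\overline{S_w(U)}$ so that the right side of \eqref{dPhi} has an invariant primitive $\Phi$. Integration along the segment from $i$ to $z$ shows that $\Phi$ is moderate. This defines $\phi_{r,s}$ for $0\le r\le w$, so that $(\mathrm a_r)$ holds for $0\le r<w$ and $(\mathrm b_r)$ holds for $0<r\le w$.

For $r=0,-1,\dots$ we have $s\ne0$, and we define $\phi_{r-1,s+1}$ by $(\mathrm b_r)$. Then $(\mathrm a_r)$, $(\mathrm b_{r+1})$ and \eqref{hyp} give
$$s\,\partial\phi_{r-1,s+1}=(\bar\partial\partial+r-s)\phi_{r,s}=s(r-1)\phi_{r,s}+sg_{r-1,s+1},$$
which is $(\mathrm a_{r-1})$. For $r=w,w+1,\dots$ we define $\phi_{r+1,s-1}$ by $(\mathrm a_r)$. Then $(\mathrm b_r)$, $(\mathrm a_{r-1})$ and \eqref{hyp} give
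$$r\,\bar\partial\phi_{r+1,s-1}=(\partial\bar\partial-r+s)\phi_{r,s}-sg_{r-1,s+1}=r(s-1)\phi_{r,s},$$
which is $(\mathrm b_{r+1})$.

(ii) By $(\mathrm b_w)$ we have $\phi_{w,0}\in M_w(U)$. Lemma~\ref{elem}(ii) and $(\mathrm a_0)$ give $\phi_{0,w}\in\FF\otimes U$. The same lemma and the $d\bar z$-part of \eqref{dPhi} give $\Phi\in\FF\otimes U\otimes P_m$. The two recursions above now show that every $\phi_{r,s}$ lies in $\FF[y^{-1}]\otimes U$, and in $\FF\otimes U$ when $r\le0$. Finally apply Lemma~\ref{elem}(i).
\end{proof}

\subsection{An explicit family in all lengths and weights}
A \emph{datum of length $\ell$} consists of forms $f_n\in M_{k_n}$ with $k_n\ge4$ $(1\le n\le\ell)$ and $f_1=E_{k_1}$, and of integers $j_2,\dots,j_\ell$ such that
$$0\le j_n\le\min(k_n,w_{n-1})-2,\quad\text{where}\quad w_1=k_1,\quad w_n=w_{n-1}+k_n-2-2j_n .$$
Each $w_n$ is even and at least $2$. The inequalities are those of the Clebsch--Gordan rule and put no restriction on the forms. For all $s\in\ZZ$ we write $\binom{s+j-1}{j}=s(s+1)\cdots(s+j-1)/j!$.

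\begin{thm}\label{family}
For every datum there are functions $\phi^{(n)}_{r,s}\in\M_{r,s}$, for $1\le n\le\ell$ and all integers $r,s$ with $r+s=w_n$, such that $\phi^{(1)}_{r,s}=\EE_{r,s}$ and, for $n\ge2$,
\begin{align*}
\partial\phi^{(n)}_{r,s}&=r\phi^{(n)}_{r+1,s-1}+\binom{s+j_n-1}{j_n}(2iy)^{j_n+1}f_n\,\phi^{(n-1)}_{r+j_n+2-k_n,\;s+j_n},\\
\bar\partial\phi^{(n)}_{r,s}&=s\phi^{(n)}_{r-1,s+1}.
\end{align*}
Given $\phi^{(n-1)}$, the family $\phi^{(n)}$ is unique up to a multiple of the family $\EE_{r,s}$ if $w_n\ge4$. If $w_n=2$, it is unique up to adding a multiple of $y^{-1}$ to $\phi^{(n)}_{1,1}$.
\end{thm}
\begin{proof}
The $\EE_{r,s}$ solve \eqref{sys} with $g_{r,s}=0$. Suppose that $\phi'=\phi^{(n-1)}$ has been obtained as a solution of a system \eqref{sys}. Dropping the index $n$, put
$$g_{r,s}=\binom{s+j-1}{j}\la^{j+1}f\,\phi'_{r+j+2-k,\,s+j}.$$
This has weights $(r+1,s-1)$. The first condition in \eqref{hyp} follows from $(s+j)\binom{s+j-1}{j}=s\binom{s+j}{j}$. The second follows from Prop.~\ref{solve}(ii), because $j+2-k\le0$. Since $U=\C$ and $w\ge2$, Lemma~\ref{dbar} and Prop.~\ref{solve} give a solution in $\M$.

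For uniqueness, let $\phi$ solve the homogeneous system. Then $\phi_{0,w}\in\bar M_w$. Subtracting a multiple of $\EE_{r,s}$ if $w\ge4$, we may assume that $\phi_{0,w}\in\bar S_w$. By \eqref{dPhi} and the Eichler--Shimura theorem, $\phi_{w,0}=\phi_{0,w}=0$. Hence $\phi_{r,s}=0$ unless $r,s\ge1$, and $\Phi$ is an invariant element of $P_{w-2}$. Such an element vanishes unless $w=2$.
\end{proof}

Suppose that $f_2,\dots,f_\ell$ are cusp forms, and let $\NN_n$ be the span of the $\phi^{(n)}_{r,s}$. Then
$$\partial\NN_n\subset\NN_n+S[y]\,\NN_{n-1},\qquad\bar\partial\NN_n\subset\NN_n .$$
For $n=2$ these are inclusions of the kind proved for $\mathcal A$ in \cite{D}, now without the hypothesis $k_1>k_2$. We will see in Th.~\ref{main} that the $\phi^{(\ell)}_{r,s}$ with $r,s\ge1$ have length exactly $\ell$ when the $f_n$ are non-zero.

\subsection{The exact range of the polynomial-valued system}
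Let $w\ge4$ be even, let $f_n\in S_{k_n}$ for $2\le n\le\ell$, and set $K=\sum_{n=2}^\ell(k_n-2)$. Iterating \eqref{Dsys} gives the following system, in which $r+s=w$ and $\chi^{(1)}_{r,s}=\EE_{r,s}$:
\begin{equation}\label{vsys}
\partial\chi^{(n)}_{r,s}=r\chi^{(n)}_{r+1,s-1}+\la f_n\,(X_n-z)^{k_n-2}\chi^{(n-1)}_{r,s},\qquad
\bar\partial\chi^{(n)}_{r,s}=s\chi^{(n)}_{r-1,s+1}.
\end{equation}
Here $\chi^{(n)}_{r,s}$ takes values in $P_{k_n-2}\otimes\dots\otimes P_{k_2-2}$. The case $\ell=2$ is \eqref{Dsys}.

\begin{thm}\label{range}
(i) If $w>K-10$, then \eqref{vsys} has a solution with components in $\M$. Moreover, every solution for $n<\ell$ can be continued to $n=\ell$.

(ii) Let $f=\sum a(n)q^n\in S_k$. The system \eqref{Dsys} has a solution if and only if
\begin{equation}\label{RS}
\sum_{n\ge1}\frac{a(n)\overline{b(n)}}{n^{(k+l+w)/2-1}}=0\quad\text{for all $l\le k-w$ and all }\sum b(n)q^n\in S_l .
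\end{equation}
For a Hecke eigenform $f$, this holds if and only if $w>k-12$.

(iii) Let $\ell\ge3$ and $w\le K-10$, and let $f_\ell$ be a Hecke eigenform. If \eqref{vsys} has a solution for $n<\ell$, then it has one that cannot be continued to $n=\ell$.
\end{thm}
\begin{proof}
At each step the source term satisfies \eqref{hyp}, by Prop.~\ref{solve}(ii) for the previous step. So (i) follows from Prop.~\ref{solve} and Lemma~\ref{dbar}.

(ii) Conjugating \eqref{frame} gives $X-z=\la(\eb\,\bar\alpha-\bar\beta)$. Let $h\in M_\kappa$. By Lemma~\ref{dbar}, the equation $DG=f(X-z)^{k-2}\bar h$ has a moderate solution of weights $(0,\kappa)$ if and only if
\begin{equation}\label{orth}
\langle f,(\epsilon^*)^thg\rangle=0\qquad\text{for all $t\ge0$ and $g\in S_{k-\kappa-2t}$,}
\end{equation}
where $\langle\,,\rangle$ is the Petersson product in weight $k$. By Prop.~\ref{solve}, solvability of \eqref{Dsys} is the case $h=E_w$.

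Let $\delta=(2\pi i\la)^{-1}\partial$, let $l=k-w-2t$ and let $g=\sum b(n)q^n\in S_l$. With $(x)_p=x(x+1)\cdots(x+p-1)$, we have
$$\delta^tg=\sum_{n\ge1}b(n)q^n\sum_{p=0}^t\binom tp(1-l-t)_p\,(4\pi y)^{-p}n^{t-p}.$$
This is a polynomial of degree $t$ in $\epsilon^*$ whose coefficients are cusp forms, the leading one being a non-zero multiple of $g$. We may therefore replace $(\epsilon^*)^tg$ by $\delta^tg$ in \eqref{orth}. Unfolding $E_w$ as in \cite{Sh} gives
$$\langle f,E_w\delta^tg\rangle=(4\pi)^{1-k}\sum_{p=0}^t\binom tp(1-l-t)_p\,(k-2-p)!\;\sum_{n\ge1}\frac{a(n)\overline{b(n)}}{n^{k-1-t}} .$$
By the Chu--Vandermonde identity the sum over $p$ equals $(k-2-t)!\,(w)_t\ne0$. Since $k-1-t=(k+l+w)/2-1$, we obtain \eqref{RS}.

If $w>k-12$, the condition is empty. If $w\le k-12$, take $g=\Delta\in S_{12}$. For a normalised eigenform $f$, the series in \eqref{RS} is then
$$\zeta(w)^{-1}\prod_{p\text{ prime}}\ \prod_{t=1}^4\big(1-u_{p,t}\,p^{-w/2}\big)^{-1},$$
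where $|u_{p,t}|=1$ by Deligne's theorem. As $w/2\ge2$, the product converges absolutely and is non-zero.

(iii) Write $f=f_\ell$ and $k=k_\ell$. Let $U$ be the space in which $\chi^{(\ell-1)}$ takes values, and let $K'=\deg U$, so that $w\le K'+k-12$. We are free to add to $\chi^{(\ell-1)}$ any $U$-valued solution $\xi$ of the homogeneous system \eqref{sys}. Write $\xi_{0,w}=\sum\overline{h_\nu v_\nu}$ with $h_\nu\in M_{w-\mu_\nu}$. If both $\chi^{(\ell-1)}$ and $\chi^{(\ell-1)}+\xi$ can be continued, then every $h_\nu$ satisfies \eqref{orth}.

Now \eqref{orth} fails for $h=1$, as we see by taking $g=f$. By (ii) it also fails for $h=E_\kappa$ with $4\le\kappa\le k-12$. It remains to find $\xi$ for which some $h_\nu$ is one of these forms.

If $w\ge K'+4$, take the convergent $U$-valued series $\xi_{r,s}=\sum_{\G_\infty\backslash\G}1|_{r,s}\g$. Setting all variables equal to $\bar z$ shows that $h_\nu=E_{w-K'}$ when $\mu_\nu=K'$.

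In the other cases we use Prop.~\ref{solve}(i). If $w\le K'$, take $G=\bar v_\nu$ with $\mu_\nu=w$. Then $h_\nu=1$, because $S_0=0$. If $w=K'+2$, then $k\ge14$, and so $k\ge16$. Take $G=\overline{E_4v_\nu}$ with $\mu_\nu=w-4$. Then $h_\nu=E_4$, because $S_4=0$.
\end{proof}

{\bf Remark.} Part (iii) shows that the continuation statement in (i) is sharp in every length. It does not decide whether, for $\ell\ge3$ and $w\le K-10$, some special solution can be continued.

\section{The space of extended modular iterated integrals}

\subsection{Motivating remarks and definition}\label{motdef}
Brown \cite{BrI} sets $\MI_{-1}=0$ and defines $\MI_\ell$ as the largest subspace of the first quadrant $\bigoplus_{r,s\ge0}\M_{r,s}$ such that
$$\partial\MI_\ell\subset\MI_\ell+M[y]\,\MI_{\ell-1},\qquad\bar\partial\MI_\ell\subset\MI_\ell+\bar M[y]\,\MI_{\ell-1}.$$
To make room for cusp forms, Def.~2.2 of \cite{D} drops the restriction to the first quadrant. But then $\M$ itself satisfies the inclusions, so a classification needs some finiteness condition. The effect of the quadrant is that repeated differentiation leads to lower length after finitely many steps. This is the feature we keep.

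\begin{defn}\label{def}
Set $\MI^+_{-1}=0$. For $\ell\ge0$, let $\MI^+_\ell$ be the sum of all finite-dimensional bigraded subspaces $\NN\subset\M$ such that
$$\partial\NN\subset\NN+M\,\MI^+_{\ell-1}.$$
The space $\MI^*_\ell$ of \emph{extended modular iterated integrals of length $\ell$} consists of the $F\in\MI^+_\ell$ such that $\bar\partial^nF\in\MI^+_{\ell-1}$ for some $n\ge0$.
\end{defn}

The spaces $\MI^+_\ell$ increase with $\ell$ and are modules over $\bar M[y^{\pm1}]$. We will see that they are stable under $\bar\partial$. It then follows by induction that $\MI_\ell\subset\MI^*_\ell$.

\subsection{Iterated Eichler integrals}\label{IEI}
Fix a basis $\BB$ of $\bigoplus_{k\ge4}M_k$ consisting of the $E_k$ and of bases of the $S_k$. In sums over $f\in\BB$, the letter $k$ denotes the weight of $f$. Let $W$ be the space spanned by the \emph{letters} $f(z)z^adz$, with $f\in\BB$ and $0\le a\le k-2$. The group $\G$ acts on $W$ by pull-back.

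For a word $u$ in these letters, let $I_u\in\QQ$ be its iterated integral from $i$ to $z$. Let $\II_\ell$ be the span of the $I_u$ of length at most $\ell$, so that $\II_{-1}=0$ and $\II_0=\C$. For $\ell\ge0$, the space $\II_\ell$ consists of the functions $h$ with $dh\in W\II_{\ell-1}$. Hence it is stable under $h\mapsto h\circ\g$.

\begin{lem}\label{indep}
The $I_u$ are linearly independent over $\C[z,E_2,E_4,E_6]$. The functions $D^nf$, for $f\in\BB$ and $n\ge0$, are linearly independent over $\C[z]$.
\end{lem}
\begin{proof}
By Th.~3.1 of \cite{Ma}, the iterated integrals of all words in $dz$ and $f\,dz$ $(f\in\BB)$ are linearly independent over $\C(E_2,E_4,E_6)$. The base point is irrelevant, since changing it is a unitriangular operation. Fix the letters $f_n,\dots,f_1$ other than $dz$, and integrate out the letters $dz$. This gives the iterated integrals of $f_n(\tau_n)\cdots f_1(\tau_1)$ against non-zero multiples of
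$$(z-\tau_n)^{b_n}(\tau_n-\tau_{n-1})^{b_{n-1}}\cdots(\tau_1-i)^{b_0}.$$
These polynomials form a basis of $\C[z,\tau_n,\dots,\tau_1]$. Passing to the monomial basis proves the first claim.

By periodicity, the second claim reduces to independence over $\C$. This follows from the decomposition $\C[E_2,E_4,E_6]=\C E_2\oplus M\oplus D\,\C[E_2,E_4,E_6]$ (Prop.~2.3 of \cite{Ma}).
\end{proof}

Our ring of coefficients is
$$\CC=\bar\PP[\la^{-1}]=\bigoplus_{d\ge0}(\eb)^d\,\bar\PP .$$
The second description shows that it is stable under each action $|_{0,s}$. Treating $z$ and $\bar z$ as independent variables, we see from Lemma~\ref{indep} that $\II_\ell\,\CC\cong\II_\ell\otimes\CC$. Let $\JJ_\ell$ be the direct sum, over even $s$, of copies of this space with the action $|_{0,s}$. Its space of invariants is $\JJ_\ell^\G$. In particular $\JJ_0^\G=\bar M[\eb]$.

\begin{defn}
An \emph{invariant version} of $I(f_\ell,\dots,f_1)$ is a function of weights $(0,0)$ in
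$$I(f_\ell,\dots,f_1)+\II_{\ell-1}\,\CC\otimes P_{k_\ell-2}\otimes\dots\otimes P_{k_1-2}.$$
\end{defn}

The operators $L=\la\partial=\la^2D$ and $R=-\la^{-1}\bar\partial=\bar D-s/\la$ act equivariantly on $\CC$ and change $s$ by $-2$ and $2$ respectively. On a tensor product with $\CC$ we put $L_0=1\otimes L$ and $R=1\otimes R$. On $\JJ_\ell$ the latter is still $-\la^{-1}\bar\partial$. Since $L\eb=-1$, the operator $-L_0$ is differentiation with respect to $\eb$. It is therefore locally nilpotent and surjective on $\JJ_\ell^\G$.

Writing $\tau$ for the variable in $W$, define for $f\in M_k$ and $0\le a\le k-2$
$$\theta_{f,a}=f(\tau)\,(\tau-\bar z)^a\Big(1-\frac{\tau-\bar z}{\la}\Big)^{k-2-a}d\tau\ \in\ W\otimes\CC .$$
The last bracket equals $(z-\tau)/\la$, so $\theta_{f,a}$ is invariant with $s=k-2-2a$. Direct differentiation gives
\begin{equation}\label{LR}
L_0\theta_{f,a}=(k-2-a)\,\theta_{f,a+1},\qquad R\theta_{f,a}=-a\,\theta_{f,a-1}.
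\end{equation}
By triangularity, the $\theta_{f,a}$ with $f\in\BB$ form a $\CC$-basis of $W\otimes\CC$. Let $\Theta=\Theta_E\oplus\Theta_S$ be their $\C$-span, split into its Eisenstein and cuspidal parts. The action of $\G$ on $\Theta$ is trivial.

By Lemma~\ref{indep}, $d$ is an equivariant isomorphism $\II_\ell/\C\to W\otimes\II_{\ell-1}$ which respects length. Hence it induces
\begin{equation}\label{d}
\JJ_\ell/\JJ_0\ \cong\ W\otimes\JJ_{\ell-1}\ =\ \Theta\otimes\JJ_{\ell-1}.
\end{equation}

\begin{prop}\label{integral}
For all $\ell\ge0$ we have $\MI^+_\ell=\bigoplus_{j\in\ZZ}y^j\JJ_\ell^\G$. In particular, $\MI^+_\ell$ is stable under $\bar\partial$.
\end{prop}
\begin{proof}
We use induction on $\ell$, both sides being zero for $\ell=-1$.

Let $F=\sum I_ub_{u,n}\la^{-n}\in\JJ_\ell^\G$ be homogeneous. Since $F$ is fixed by $T$ and $T$ is locally unipotent on $\II_\ell$, all $b_{u,n}$ lie in $\bar\QQ$. So $F\in\M$, by Lemma~\ref{elem}(i). The image of $F$ under \eqref{d} is $\sum\theta_{f,a}\otimes F_{f,a}$ with $F_{f,a}\in\JJ_{\ell-1}^\G$. Setting $\tau=z$ in it gives
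\begin{equation}\label{L}
LF=L_0F+\sum_{f\in\BB}\la^kf\,F_{f,k-2}.
\end{equation}
Thus the span of the functions $\la^{-n}L_0^nF$ is a space $\NN$ as in Def.~\ref{def}. This proves one inclusion.

Conversely, let $\NN$ be as in Def.~\ref{def} and let $F\in\NN\cap\M_{r,s}$. We show that $\la^rF\in\JJ_\ell^\G$ by ascending induction on $s$, which is possible because $\NN$ is finite-dimensional. By the two induction hypotheses,
$$L(\la^rF)\in F_1+\sum_{f\in\BB}\la^kf\,\JJ_{\ell-1}^\G\qquad\text{for some }F_1\in\JJ_\ell^\G .$$
Choose $F_2\in\JJ_\ell^\G$ with $L_0F_2=F_1$, and put $G=\la^rF-F_2\in\M$. By \eqref{L}, $DG$ is a finite sum
\begin{equation}\label{DG}
DG=\sum_{f\in\BB}\ \sum_{u}\ \sum_{n\le k-2}f\,I_u\,b_{f,u,n}\,\la^n ,
\end{equation}
where $b_{f,u,n}\in\bar\QQ$ and the words $u$ have length less than $\ell$.

We claim that $b_{f,u,n}=0$ for $n<0$. Since $G\in\M$, we can compare the coefficients of a fixed power of $\bar q$ in \eqref{DG}. They lie in the ring $\C[[q]][z,\bar z,\la^{-1}]$, and the one on the left is in the image of $D$. The contribution of $b_{f,u,n}$ is a polynomial $p_{f,u,n}(\bar z)$. Map this ring to Laurent series in a variable $t$ by
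$$h\longmapsto\sum_{n\ge0}\frac{D^nh}{n!}\,t^n\quad\big(h\in\C[[q]][z]\big),\qquad\bar z\longmapsto z .$$
This homomorphism sends $\la$ to $t$ and turns $D$ into $d/dt$. A derivative has no residue, so
$$\sum_{f,u}\ \sum_{n\ge0}p_{f,u,-n-1}(z)\,\frac{D^n(fI_u)}{n!}=0 .$$
Suppose that some of these polynomials are non-zero, and take a longest word $u$ for which this happens. By the first part of Lemma~\ref{indep}, the coefficient $\sum_{f,n}p_{f,u,-n-1}(z)D^nf/n!$ of $I_u$ vanishes. This contradicts the second part, and the claim follows.

Therefore $DG\,dz\in W\II_{\ell-1}\bar\PP$. As $G$ is moderate, it lies in $\II_\ell\bar\PP$. Hence $\la^rF=G+F_2\in\JJ_\ell^\G$.
\end{proof}

\subsection{A classification in all lengths}
Iterating \eqref{d}, we obtain compatible equivariant isomorphisms
\begin{equation}\label{two}
\JJ_\ell/\JJ_{\ell-2}\cong\Theta^{\otimes(\ell-1)}\otimes\JJ_1,\qquad
\JJ_{\ell-1}/\JJ_{\ell-2}\cong\Theta^{\otimes(\ell-1)}\otimes\JJ_0\qquad(\ell\ge1).
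\end{equation}
The tensor factors are ordered from the outermost integration to the innermost. An element $F\in\JJ_\ell^\G$ has a \emph{symbol}
$$\sigma(F)\in(\JJ_\ell/\JJ_{\ell-1})^\G=\Theta^{\otimes\ell}\otimes\bar M[\eb].$$
By \eqref{Knopp} we have $H^1(\G,\JJ_0)=S\otimes\C[\eb]$. We denote the connecting map of $\JJ_0\subset\JJ_1$ by
$$\rho:\Theta\otimes\bar M[\eb]\longrightarrow S\otimes\C[\eb].$$
It is computed by Petersson products, as in the proof of Lemma~\ref{dbar}. Together with Prop.~\ref{integral}, the next theorem determines $\MI^+_\ell/\MI^+_{\ell-1}$. It says that only the innermost integration is obstructed.

\begin{thm}\label{exact}
For every $\ell\ge1$ the following sequence is exact:
$$0\to\JJ_{\ell-1}^\G\to\JJ_\ell^\G\xrightarrow{\ \sigma\ }\Theta^{\otimes\ell}\otimes\bar M[\eb]\xrightarrow{\ 1\otimes\rho\ }\Theta^{\otimes(\ell-1)}\otimes S\otimes\C[\eb]\to0 .$$
\end{thm}
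\begin{proof}
We first show that
\begin{equation}\label{zero}
H^1(\G,\JJ_{n-1})\longrightarrow H^1(\G,\JJ_n)\quad\text{is zero for all }n\ge0 .
\end{equation}
This is trivial for $n=0$. For $n=1$ it follows from \eqref{Knopp}, because $(\eb)^dg^\sharp\in\JJ_1$. Let $n\ge2$. By \eqref{two} and the case $n=1$, a class in $H^1(\G,\JJ_{n-1})$ dies in $H^1(\G,\JJ_n/\JJ_{n-2})$. So its image in $H^1(\G,\JJ_n)$ comes from $H^1(\G,\JJ_{n-2})$, and it vanishes by induction.

The case $n=1$ shows that $\rho$ is surjective. By \eqref{two}, an invariant of $\JJ_\ell/\JJ_{\ell-1}$ is killed by $1\otimes\rho$ exactly when it lifts to an invariant of $\JJ_\ell/\JJ_{\ell-2}$. This holds for every $\sigma(F)$. Conversely, if it holds, the obstruction in $H^1(\G,\JJ_{\ell-1})$ to lifting it to $\JJ_\ell^\G$ comes from $H^1(\G,\JJ_{\ell-2})$. By \eqref{zero} this obstruction is zero.
\end{proof}

Next we find the leading terms of the family of Th.~\ref{family}. For $0\le j\le\min(k-2,m')$, let
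$$\pi_j:P_{k-2}\otimes P_{m'}\longrightarrow P_{k-2+m'-2j}$$
be the $j$-th transvectant. On homogeneous polynomials in $x_1,x_2$, it is
$$\frac{(k-2-j)!}{(k-2)!\,j!}\Big(\frac{\partial}{\partial x_1}\otimes\frac{\partial}{\partial x_2}-\frac{\partial}{\partial x_2}\otimes\frac{\partial}{\partial x_1}\Big)^j$$
followed by multiplication. By Clebsch--Gordan, $\bigoplus_j\pi_j$ is an $\mathrm{SL}_2$-isomorphism. The change to the variables $x_1-zx_2$, $x_1-\bar zx_2$ has determinant $\la$, so
\begin{equation}\label{trans}
\pi_j\big((X-z)^{k-2}\otimes e_a\big)=\binom{m'-a}{j}\la^j\,e_{a+k-2-j}.
\end{equation}
Given a datum, we apply $\pi_{j_2},\dots,\pi_{j_n}$ in turn to obtain a map $\pi^{(n)}:P_{k_n-2}\otimes\dots\otimes P_{k_1-2}\to P_{w_n-2}$. Let $\Phi^{(n)}$ be attached to $\phi^{(n)}$ by \eqref{Phi}.

\begin{lem}\label{lead}
We have $\phi^{(n)}_{0,w_n}\in\II_{n-1}\bar\PP$ and
$$\Phi^{(n)}\in(k_1-1)\,\pi^{(n)}I(f_n,\dots,f_1)+\II_{n-1}\bar\PP\otimes P_{w_n-2}.$$
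\end{lem}
\begin{proof}
For $n=1$ this follows from \eqref{dPhi}, since $\EE_{w,0}=E_w$ and $\EE_{0,w}=\bar E_w$. Let $n\ge2$, and use the notation of the proof of Th.~\ref{family}, with $m=w-2$. By \eqref{trans},
$$\Omega=\pi_j\big(f(X-z)^{k-2}\otimes\Phi^{(n-1)}\big)+\sum_{0\le a<k-2-j}g_{a+1,m-a+1}\,e_a .$$
For $t\ge0$, the function $\phi'_{-t,w_{n-1}+t}$ is a multiple of $\bar\partial^t\phi'_{0,w_{n-1}}$. By induction it is a polynomial of degree $\le t$ in $z$ with coefficients in $\II_{n-2}\bar\PP$. Hence $g_{0,w}/\la$ is $f$ times such a polynomial, of degree at most $j+(k-2-j)=k-2$. The same holds for each term of the last sum, where the degree is at most
$$(j+1)+(k-3-j-a)+a=k-2 .$$
All these terms therefore have $D$-primitives with coordinates in $\II_{n-1}\bar\PP$. So does $\phi_{w,0}e_m$, since $\phi_{w,0}\in M_w$. Two moderate $D$-primitives differ by an element of $\bar\PP$. Both claims now follow from $(\mathrm a_0)$, \eqref{dPhi} and the induction hypothesis.
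\end{proof}

For each datum of length $\ell$ with all $f_n\in\BB$, fix a solution in Th.~\ref{family}. Let $\mathcal A_\ell$ be the $\C[y^{\pm1}]$-module generated by all the resulting $\phi^{(\ell)}_{r,s}$ with $r,s\ge1$.

\begin{thm}\label{main}
Let $\ell\ge1$.

(i) Let $f_1,\dots,f_\ell$ be non-zero modular forms of weights $k_n\ge4$. Then $I(f_\ell,\dots,f_1)$ has an invariant version if and only if $f_1\in\C E_{k_1}$. The components of every invariant version lie in $\MI^*_\ell$.

(ii) The generators of $\mathcal A_\ell$ are linearly independent over $\C[y^{\pm1}]$, and
$$\MI^*_\ell=\mathcal A_\ell\oplus\MI^+_{\ell-1}.$$
\end{thm}
\begin{proof}
(i) Let $f_1=E_{k_1}$. The direct sum of the maps $\pi^{(\ell)}$, over all admissible $(j_2,\dots,j_\ell)$, is an isomorphism. By Lemma~\ref{lead}, the functions $\Phi^{(\ell)}/(k_1-1)$ are therefore the projections of an invariant version of $I(f_\ell,\dots,f_1)$.

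Now let $f_1$ be arbitrary, and let $\Psi$ be any invariant version. The identity $\la(X-\tau)=(\tau-\bar z)(X-z)+(z-\tau)(X-\bar z)$ shows that the $a$-th component of $(X-\tau)^{k-2}$ is
$$\binom{k-2}{a}\la^{-a}(\tau-\bar z)^a\Big(\frac{z-\tau}{\la}\Big)^{k-2-a}.$$
These powers span $P_{k-2}$, so the $a$-th component of every polynomial lies in $\la^{-a}\CC$. It follows that $\la^{a_1+\dots+a_\ell}\Psi_{a_\ell,\dots,a_1}$ lies in $\JJ_\ell^\G$, with symbol
\begin{equation}\label{symb}
\prod_n\binom{k_n-2}{a_n}\cdot\theta_{f_\ell,a_\ell}\otimes\dots\otimes\theta_{f_1,a_1}.
\end{equation}
By \eqref{LR} this symbol is killed by a power of $R$. So the components of $\Psi$ lie in $\MI^*_\ell$, by Prop.~\ref{integral}.

We next prove that
\begin{equation}\label{ker}
\Theta\cap\ker\rho=\Theta_E .
\end{equation}
The case $\ell=1$ of what we have shown gives $\Theta_E\subset\ker\rho$. The space $\ker\rho=\sigma(\JJ_1^\G)$ is graded and stable under $L_0$. If it met $\Theta_S$ non-trivially, it would contain a non-zero homogeneous element of $\Theta_S$ killed by $L_0$. By \eqref{LR}, such an element is $\theta_{g,k-2}$ for some non-zero $g\in S_k$. But this is the image of $g^\sharp$ in $\JJ_1/\JJ_0$, so $\rho(\theta_{g,k-2})=g\ne0$. This proves \eqref{ker}.

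Since \eqref{symb} is killed by $1\otimes\rho$, we conclude from \eqref{ker} that $f_1\in\C E_{k_1}$.

(ii) An element $F\in\JJ_\ell^\G$ lies in $\MI^*_\ell$ exactly when a power of $R$ kills $\sigma(F)$. On $\Theta^{\otimes\ell}\otimes\bar M[\eb]$, the operator $R$ is the sum of two commuting operators, one on each factor. The first is locally nilpotent by \eqref{LR}. The second is injective in positive weight. Indeed, if $b\in\bar M[\eb]$ has weights $(0,s)$ with $s>0$ and $Rb=0$, then $y^sb\in M_{-s}=0$. Hence $F\in\MI^*_\ell$ if and only if $\sigma(F)\in\Theta^{\otimes\ell}\otimes1$. By Prop.~\ref{integral}, Th.~\ref{exact} and \eqref{ker},
$$\MI^*_\ell/\MI^+_{\ell-1}\ \cong\ \Theta^{\otimes(\ell-1)}\otimes\Theta_E\otimes\C[y^{\pm1}].$$
By \eqref{symb}, a $\C[y^{\pm1}]$-basis of this quotient is given by the components of the invariant versions $\Psi$ built from our fixed solutions.

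It remains to compare these with the components $\la\phi^{(\ell)}_{r,s}$ of the $\Phi^{(\ell)}$. In the bases $e_a$, the matrix entries of an $\mathrm{SL}_2$-equivariant map are functions invariant under $\mathrm{SL}_2(\mathbb R)$ in some weights. They are therefore constant multiples of powers of $y$. This applies to $\bigoplus\pi^{(\ell)}$ and to its inverse, so the two sets of components are related by an invertible matrix over $\C[y^{\pm1}]$.
\end{proof}

Finally, we place the family of \cite{D} within this classification.

\begin{cor}
The components of every solution of \eqref{Dsys} lie in $\MI^*_2+\overline{\MI^+_0}$. In particular, $\mathcal A\subset\MI^*_2+\overline{\MI^*_2}$.
\end{cor}
\begin{proof}
Let $\phi$ be a solution, and let $\Phi,\Omega$ be as in \eqref{Phi}. Then $\Omega=f(X-z)^{k-2}\Phi^{(1)}$, where $\Phi^{(1)}$ is attached to the $\EE_{r,s}$. Put $V=P_{k-2}\otimes P_{w-2}$. Applying Lemma~\ref{ES}(i) to each irreducible summand of $V$, we find $C\in M_0(V)$ with
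$$\phi_{w,0}\,e_{w-2}\,dz\in dC+W\otimes V .$$
By \eqref{dPhi} and Lemma~\ref{lead}, $\Phi/(w-1)-C$ is an invariant version of $I(f,E_w)$. So its components lie in $\MI^*_2$.

By \eqref{comp}, the components of $C$ and those of $\phi_{r,s}$ with $s\le0$ are killed by a power of $\bar\partial$. Hence they lie in $\overline{\MI^+_0}$. This settles the case $r\ge1$. For $r\le0$, the function $\phi_{r,s}$ is a multiple of $\bar\partial^{1-r}\phi_{1,w-1}$, and both spaces are stable under $\bar\partial$.
\end{proof}

\end{document}
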